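# A short proof of the Hénon rescaling theorem at a resonant homoclinic tangency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonchenko and Ovsyannikov showed that the first return maps near a quadratic homoclinic tangency to a saddle with multipliers $\lambda,-\lambda,\gamma$, where $\lambda^2|\gamma|=1$, rescale to the three-dimensional Hénon map. We give a short proof that uses only the chain rule, Taylor's formula and the implicit function theorem. It does not use the cross form of the iterated local map. It gives convergence in $C^r$, rather than $C^{r-1}$.

## 1. Known results and what is new

The three-dimensional Hénon map is
$$
\mathcal H(X_1,X_2,Y)=(Y,\;X_1,\;M_1+M_2X_1+BX_2-Y^2).
$$
Gonchenko, Meiss and Ovsyannikov [GMO] obtained it as a limit of return maps near a tangency to a saddle-focus. Gonchenko, Ovsyannikov and Tatjer [GOT] did the same for non-simple tangencies. The resonant case treated here is Theorem 1 of Gonchenko and Ovsyannikov [GO], which gives $C^{r-1}$ convergence for $r\ge5$. Ovsyannikov [O1] includes it in a general list of such results, stated for $r\ge4$, again with $C^{r-1}$ convergence.

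The simplest proof I know of is that of [GO]. It imports the cross-form lemma [GST, Lemma 7], which solves a boundary value problem for orbits passing the saddle and estimates the derivatives of the solution. This gives an implicit system for the return map. The system is then transformed by a shift, a substitution in the implicit equation, a second shift, a shear and a scaling, with the remainders tracked at each stage. Later work on related problems, such as [O2] and [T], also uses the cross form.

The new proof replaces this procedure by two observations.

1. **Forward iteration suffices near the saddle.** In a frame moving with the linear part, each iterate is close to the identity, and the errors form a geometric series. There is no boundary value problem, and the return map is explicit.
2. **One Taylor expansion gives the Hénon map.** We expand at one point, in a basis $\mathbf b,\mathbf A\mathbf b$ taken from the derivative of the return map itself. The first two Hénon equations then hold by construction, and a determinant identity identifies $B$.

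The scale $\gamma^{-k}$, the centring conditions and the tuning of $\lambda_2/\lambda_1$ follow [GO]. The moving frame is the classical variation of constants, familiar from the wave-operator approach to linearization [N]. The basis $\mathbf b,\mathbf A\mathbf b$ is the cyclic basis of linear control theory.

## 2. Setting and theorem

We use the setting and coordinates of [GO]. Let $f_\mu$, $\mu=(\mu_1,\mu_2,\mu_3)$, be a $C^r$ family of three-dimensional diffeomorphisms, $4\le r<\infty$. It has a saddle fixed point with multipliers $\lambda_1,\lambda_2,\gamma$, and at $\mu=0$
$$
\lambda_1=-\lambda_2=\lambda\in(0,1),\qquad |\gamma|=\lambda^{-2}.
$$

The constants in the theorem are defined in the standard *main normal form* coordinates $(x,y)\in\mathbb R^2\times\mathbb R$; see [GO, §2] and [GST, Lemma 6]. In these coordinates, on a box $U_0$ centred at the saddle, $f_\mu$ is the local map
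$$
T_0(x,y)=(\Lambda x,\gamma y)+N(x,y),\qquad
N=\big(O(|x|^2|y|),\,O(|x|\,y^2)\big),\tag{1}
$$
where $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2)$.

The global map $T_1=(F,G)$ is a fixed iterate of $f_\mu$. It takes a neighbourhood of $(0,y^-)\in U_0$ into a neighbourhood of $(x^+,0)\in U_0$, and at the point $(0,y^-)$
$$
T_1=(x^+,\mu_1),\qquad
DT_1=\begin{pmatrix}a&b\\c&0\end{pmatrix},\qquad
G_{yy}=2d\ne0,\qquad \det DT_1=J_1\neq0.\tag{2}
$$
Here $b$ is a column, $c$ is a row, and $b_1c_1b_2c_2\ne0$. All these data depend on $\mu$. The maps $T_0,T_1$ and their first two derivatives in $(x,y)$ are $C^{r-2}$ in $(x,y,\mu)$. The other two parameters are
$$
\mu_2=1-|\lambda_1\lambda_2\gamma|,\qquad \mu_3=|\lambda_1/\lambda_2|-1.
$$

The first return maps are $T_k=T_1T_0^k$, for large $k$. Call $k$ *admissible* if $(-1)^kb_1c_1b_2c_2<0$. This selects one parity. Let $\sigma$ be the sign of $J_1(\lambda_1\lambda_2\gamma)^k$ for that parity.

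**Theorem.** *Fix $R>1$. There is a constant $C$ such that, for every large admissible $k$, there are an open set $\Delta_k\subset\{|\mu|\le C/k\}$ and a $C^1$ diffeomorphism $\mu\mapsto(M_1,M_2,B)$ of $\Delta_k$ onto*
$$
Q_R=\{|M_1|<R,\ |M_2|<R,\ 1/R<\sigma B<R\}
$$
*with the following property. For each $\mu\in\Delta_k$ there are affine coordinates $Z=(X_1,X_2,Y)$ in which $T_k$ is defined on $\{|Z|\le R\}$ and*
$$
\|T_k-\mathcal H\|_{C^r(|Z|\le R)}\le C\lambda^k .
$$
*Moreover,*
$$
\begin{aligned}
M_1&=-d\gamma^{2k}\big[\mu_1+\lambda_1^kc_1x_1^++\lambda_2^kc_2x_2^++O(\lambda^{2k})\big],\\
M_2&=\big[b_1c_1+b_2c_2(\lambda_2/\lambda_1)^k+O(\lambda^k)\big]\lambda_1^k\gamma^k,\\
B&=J_1(\lambda_1\lambda_2\gamma)^k\big[1+O(\lambda^k)\big].
\end{aligned}\tag{3}
$$

Letting $R$ grow sufficiently slowly with $k$ gives regions $\Delta_k\to\{0\}$ on which the error tends to zero, while the rescaled coordinates and parameters exhaust $\mathbb R^3$ and $\{\sigma B>0\}$. This is Theorem 1 of [GO], with its remainders made explicit. Section 4 explains the parity, the sign of $B$, and the position of the remainder in $M_2$.

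## 3. Proof

Put $h=\lambda^k$ and $\mu=\nu/k$, where $\nu$ ranges over a fixed ball, to be chosen in Step 3. Constants do not depend on $k$, on $\nu$, or on the index $j$ below. We use two notations.

- $\|\cdot\|_m$ is the $C^m$ norm in the phase variables.
- $O_m(\delta)$, for $m=1,2$, is a function bounded by $C\delta$ together with its derivatives of total order at most $m$ in the phase variables and $\nu$, at most one differentiation being in $\nu$.

For each multiplier $\kappa\in\{\lambda_1,\lambda_2,\gamma\}$ and $|j|\le2k$,
$$
\kappa(\mu)^j=\kappa(0)^j\exp\Big(j\log\frac{\kappa(\nu/k)}{\kappa(0)}\Big)=O_1\big(|\kappa(0)|^j\big),\tag{4}
$$
because the exponent and its $\nu$-derivative are bounded. In particular $|\lambda_i|^k\asymp h$ and $|\gamma|^{-k}\asymp h^2$.

### Step 1. Passing the saddle

Define the moving frame $S_j(x,v)=(\Lambda^jx,\gamma^{j-k}v)$ for $0\le j\le k$.

**Lemma.** *On a small fixed ball $K$ about $(x^+(0),y^-(0))$, for large $k$, the first $k$ iterates of $S_0(x,v)$ stay in $U_0$, and $T_0^kS_0=S_k\Phi$ with*
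$$
\Phi=\mathrm{id}+O_2(h),\qquad \|\Phi\|_{r-1}=O(1),\qquad \|\Phi\|_r=O(h^{-2}).
$$

*Proof.* Let $K'\subset U_0$ be a slightly larger closed ball. Each $S_j$ maps $K'$ into $U_0$, and by (1)
$$
S_{j+1}^{-1}T_0S_j=\mathrm{id}+g_j,\qquad g_j=S_{j+1}^{-1}\,N\circ S_j .
$$
Put $s=\lambda^j$ and $t=\lambda^{2(k-j)}$. By (4), $S_j$ multiplies $x$ and $v$ by factors of order $s$ and $t$, and $S_{j+1}^{-1}$ divides by such factors. We claim that on $K'$
$$
g_j=O_2(st),\qquad \|g_j\|_{r-1}=O(s+t),\qquad \|g_j\|_r=O(s^{-1}+t^{-1}).\tag{5}
$$

For the first bound, let $P$ be an $x$-component of $N$. By (1), $P(x,0)$, $P(0,y)$ and $P_x(0,y)$ vanish for all $\mu$. So for $\alpha+\beta+l\le2$ and $l\le1$, Taylor's formula gives
$$
|\partial_x^\alpha\partial_y^\beta\partial_\mu^lP|\le C|x|^{2-\alpha}|y|^{\max(1-\beta,0)}.
$$
This uses at most four derivatives of $P$. When we differentiate $P\circ S_j$, each $\partial_x$ brings a factor $O(s)$ and each $\partial_y$ a factor $O(t)$. Hence $P\circ S_j=O_2(s^2t)$. Symmetrically, the $y$-component of $N\circ S_j$ is $O_2(st^2)$. Applying $S_{j+1}^{-1}$ gives the first bound.

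For the second, write the $x$-components of $N$ as sums of terms $x_i\varphi$, and the $y$-component as $y\varphi$, where each $\varphi$ is $C^{r-1}$ and vanishes at the origin. The factor $x_i$ or $y$ cancels the division, and $\|\varphi\circ S_j\|_{r-1}=O(s+t)$. The third bound is immediate.

Summed over $0\le j<k$, the three bounds in (5) give $O(h)$, $O(1)$ and $O(h^{-2})$. For the first sum, note that $st=\lambda^{2k-j}$.

Now set $\Phi_0=\mathrm{id}$, $\Phi_{j+1}=\Phi_j+g_j\circ\Phi_j$ and $\Phi=\Phi_k$. The total displacement is $O(h)$, so $\Phi_j(K)\subset K'$ and $T_0^jS_0=S_j\Phi_j$. If the derivatives of order less than $m$ of all the $\Phi_j$ are uniformly bounded, the chain rule gives
$$
|D^m\Phi_{j+1}|\le(1+C\|g_j\|_1)\,|D^m\Phi_j|+C\|g_j\|_m .
$$
The product $\prod_j(1+C\|g_j\|_1)$ is bounded, so $|D^m\Phi_j|\le C(1+\sum_i\|g_i\|_m)$. Induction on $m\le r$ proves the two norm bounds.

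The same argument, with $\nu$ as an extra coordinate fixed by all the maps, gives $\Phi_j=O_2(1)$. Therefore $\Phi-\mathrm{id}=\sum_jg_j\circ\Phi_j=O_2(h)$. ∎

### Step 2. The centre and the rescaled parameters

In the coordinates $(x,v)$, where $v=\gamma^ky$, the return map is
$$
\bar x=\mathcal F(x,v),\quad \bar v=\gamma^k\mathcal G(x,v),
\qquad\text{where } H=(\mathcal F,\mathcal G)=T_1S_k\Phi .\tag{6}
$$
By the lemma, $S_k\Phi(x,v)=(\Lambda^kx+O_2(h^2),\,v+O_2(h))$. So if $K$ is small, $H$ is defined on $K$ and
$$
H(x,v)=T_1(0,v)+O_2(h),\qquad \|H\|_{r-1}=O(1),\qquad\|H\|_r=O(h^{-2}).\tag{7}
$$

Define the centre $p=(\xi,\eta)$ by the equations
$$
\mathcal F(p)-\xi=0,\qquad \mathcal G_v(p)=0 .
$$
By (7), this system is an $O_1(h)$ perturbation of $F(0,\eta)-\xi=0$, $G_y(0,\eta)=0$. The latter has the solution $(x^+,y^-)$, with Jacobian determinant $2d\ne0$. The implicit function theorem gives a solution
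$$
p=(x^+,y^-)+O_1(h).
$$
The estimate of $\partial_\nu p$ follows by differentiating both systems. Consequently $S_k\Phi(p)=(\Lambda^kx^++O_1(h^2),\,y^-+O_1(h))$.

By (2), Taylor's formula and the chain rule,
$$
\mathcal G(p)=\mu_1+c\Lambda^kx^++O_1(h^2),\tag{8}
$$
$$
DH(p)=:\begin{pmatrix}\mathbf A&\mathbf b\\ \mathbf c&0\end{pmatrix}
=\left[\begin{pmatrix}a&b\\c&0\end{pmatrix}+O_1(h)\right]
\begin{pmatrix}\Lambda^k&0\\0&1\end{pmatrix}\big[I+O_1(h)\big].\tag{9}
$$
Multiplying out gives
$$
\mathbf A=O_1(h),\qquad \mathbf b=b+O_1(h),\qquad \mathbf c=c\Lambda^k+O_1(h^2).\tag{10}
$$
Now define
$$
M_1=-d\gamma^{2k}\big(\mathcal G(p)-\gamma^{-k}\eta\big),\qquad
M_2=\gamma^k\,\mathbf c\mathbf b,\qquad
B=\gamma^k\det DH(p).
$$
The three formulas (3) follow from (8), from (10), and by taking determinants in (9). Their remainder estimates hold in the sense of $O_1$.

### Step 3. The regions $\Delta_k$

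We have
$$
(\lambda_2/\lambda_1)^k=(-1)^k(1+\nu_3/k)^{-k},\qquad
|\lambda_1\lambda_2\gamma|^k=(1-\nu_2/k)^k .
$$
Also, for $j=k$ the exponent in (4) converges in $C^1$ to a linear function of $\nu$. So by (3), along admissible $k$, the maps
$$
\Psi_k(\nu)=\big(k\,\gamma(0)^{-2k}M_1,\ (\lambda\gamma(0))^{-k}M_2,\ B\big)
$$
converge in $C^1$ to
$$
\Psi(\nu)=\big(-d\,e^{\ell_1(\nu)}\nu_1,\ \ b_1c_1e^{\ell_2(\nu)}(1-e^{\theta-\nu_3}),\ \ \sigma|J_1|e^{-\nu_2}\big).
$$
Here $\ell_1,\ell_2$ are linear, $\theta=\log|b_2c_2/(b_1c_1)|$, and the coefficients are evaluated at $\mu=0$.

The map $\Psi$ takes a segment $\Gamma$ of the line $\{\nu_1=0,\ \nu_3=\theta\}$ bijectively onto
$$
\Sigma=\{(0,0,B):1/R\le\sigma B\le R\}.
$$
Choose the ball of $\nu$ to contain $\Gamma$ in its interior. Along $\Gamma$, the gradients of the three components of $\Psi$ are nonzero and point along the $\nu_1$, $\nu_3$ and $\nu_2$ axes. Hence $\Psi$ is a diffeomorphism near $\Gamma$. By $C^1$ convergence, for large $k$ the map $\Psi_k$ takes a fixed neighbourhood $W$ of $\Gamma$ diffeomorphically onto a set containing a fixed neighbourhood $W'$ of $\Sigma$.

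The factors multiplying $M_1$ and $M_2$ in $\Psi_k$ have moduli $kh^4$ and $h$, which tend to zero. So the copy of $Q_R$ scaled by these factors lies in $W'$ for large $k$. Its preimage in $W$, divided by $k$, is the required set $\Delta_k$.

### Step 4. One Taylor expansion

Fix $\mu\in\Delta_k$, and let $E$ be the $2\times2$ matrix with columns $\mathbf b$ and $\mathbf A\mathbf b$. Since $\operatorname{adj}\mathbf A=(\operatorname{tr}\mathbf A)I-\mathbf A$,
$$
\det DH(p)=-\mathbf c(\operatorname{adj}\mathbf A)\mathbf b
=\mathbf c\mathbf A\mathbf b-(\operatorname{tr}\mathbf A)\,\mathbf c\mathbf b .
$$
Therefore
$$
\gamma^k\mathbf cE=(M_2,\ B+M_2\operatorname{tr}\mathbf A)=(M_2,\ B+O(h)).\tag{11}
$$

To invert $E$, multiply the planar identity
$$
(\mathbf c\mathbf A\mathbf b)\,\mathbf b-(\mathbf c\mathbf b)\,\mathbf A\mathbf b=(\det E)\,(\mathbf c_2,-\mathbf c_1)^{\mathsf T}
$$
by $\gamma^k$. By (10) and (11), the left side becomes $Bb+O(h)$, which is bounded away from zero. The right side becomes $(\det E)\,O(h^{-1})$. Thus $|\det E|\ge h/C$. Since $E$ is bounded,
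$$
E^{-1}=O(h^{-1}).\tag{12}
$$

Put $\varepsilon=-\gamma^{-k}/d$, so that $|\varepsilon|\asymp h^2$. Define affine coordinates $Z=(X,Y)$ by
$$
(x,v)=p+\varepsilon w,\qquad w=(EX,\,Y).
$$
For large $k$, the set $\{|Z|\le R\}$ lies in $K$. Write
$$
H(p+\varepsilon w)=H(p)+\varepsilon DH(p)w+\varepsilon^2\rho(w),\qquad \rho=(\rho^x,\rho^y).
$$
Then $\rho(0)=0$, $D\rho(0)=0$, and $D^m\rho(w)=\varepsilon^{m-2}D^mH(p+\varepsilon w)$ for $m\ge2$. By (7) and $r\ge4$, this derivative is $O(h^2)$ for $3\le m\le r$. For $m=2$ it is $O(h)$-close to the second derivative of $(x,v)\mapsto T_1(0,v)$ at $v=y^-$. Hence
$$
\rho^x=O(1),\qquad \rho^y=dY^2+O(h).
$$
Here and below the estimates hold in $C^r(|Z|\le R)$.

Substitute the expansion into (6). Since $\mathcal F(p)=\xi$, the $x$-equation becomes
$$
E\bar X=\mathbf bY+\mathbf A\mathbf b\,X_1+\mathbf A^2\mathbf b\,X_2+\varepsilon\rho^x
=E\binom{Y}{X_1}+O(h^2).
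$$
By (12),
$$
\bar X_1=Y+O(h),\qquad \bar X_2=X_1+O(h).
$$
By (11) and the definition of $M_1$, the $v$-equation becomes
$$
\bar Y=\frac{\gamma^k\mathcal G(p)-\eta}{\varepsilon}+\gamma^k\mathbf cEX-\frac{\rho^y}{d}
=M_1+M_2X_1+BX_2-Y^2+O(h).
$$
This proves the theorem. ∎

## 4. Comparison with the wording of [GO]

This section is not needed for the proof.

**Smoothness.** Closeness is measured in the phase variables, uniformly in the parameters. This is also how we read the $C^{r-1}$ closeness of [GO], whose coordinates are only $C^{r-2}$ in $\mu$.

**Parity and sign.** The text before Theorem 1 of [GO] says that the rescaled parameters take arbitrary finite values. The formulas of that theorem already force the two restrictions made explicit here. For non-admissible $k$, the two summands of $M_2$ have the same sign, so $|M_2|\to\infty$. For admissible $k$, the Jacobian of $T_k$ has the fixed sign $\sigma$.

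**The remainder in $M_2$.** In [GO] the formula is printed as
$$
M_2=\big(b_1c_1+b_2c_2(\lambda_2/\lambda_1)^k\big)\lambda_1^k\gamma^k(1+\dots).
$$
Formula (3) is this statement with a factor $1+O(\lambda^k)$ attached to each summand. It also gives a single common factor close to $1$ wherever $|M_2|$ is large. Where the summands cancel, no proof can give a common factor, as the following example shows.

Take $\mu_2=\mu_3=0$, $T_0=\operatorname{diag}(\lambda,-\lambda,\lambda^{-2})$ and
$$
T_1(x,y)=\big(y,\ \ y+x_1,\ \ \mu_1-x_1+x_2+(y-1)^2+x_1^2\big).
$$
Then $b=(1,1)^{\mathsf T}$, $c=(-1,1)$ and $d=J_1=1$. For even $k$ the two summands cancel exactly. Put $\mu_1=-h^2$ and
$$
\big(x_1,\ (x_2-x_1)/h,\ y/h^2\big)=(1,1,1)-h^2(X_1,X_2,Y).
$$
The return map becomes exactly
$$
(X_1,X_2,Y)\mapsto\big(Y,\ X_1,\ 2X_1+X_2-Y^2-h^2X_1^2\big).
$$
So $M_2=2$, not $0$. No other coordinates around the fixed point $Z=0$ can change this limit. The characteristic polynomial there is $\zeta^3-2\zeta-1$, whereas that of $D\mathcal H$ is $\zeta^3+2Y\zeta^2-M_2\zeta-B$. Thus the remainder $O(\lambda^k)$ in the second line of (3) is sharp.

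## References

[GO] S. V. Gonchenko, I. I. Ovsyannikov, *Homoclinic tangencies to resonant saddles and discrete Lorenz attractors*, arXiv:1509.00264 (2015).

[GMO] S. V. Gonchenko, J. D. Meiss, I. I. Ovsyannikov, *Chaotic dynamics of three-dimensional Hénon maps that originate from a homoclinic bifurcation*, Regul. Chaotic Dyn. 11 (2006), 191–212.

[GOT] S. V. Gonchenko, I. I. Ovsyannikov, J. C. Tatjer, *Birth of discrete Lorenz attractors at the bifurcations of 3D maps with homoclinic tangencies to saddle points*, Regul. Chaotic Dyn. 19 (2014), 495–505.

[GST] S. V. Gonchenko, L. P. Shilnikov, D. V. Turaev, *On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I*, Nonlinearity 21 (2008), 923–972.

[N] E. Nelson, *Topics in Dynamics I: Flows*, Princeton University Press, 1969.

[O1] I. Ovsyannikov, *Global and local bifurcations, three-dimensional Henon maps and discrete Lorenz attractors*, arXiv:2104.01262 (2021).

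[O2] I. Ovsyannikov, *Appearance of discrete Lorenz attractors in the transitions from saddle to saddle-focus*, arXiv:2309.13959 (2023).

[T] S. Tomizawa, *Infinitely many attracting periodic circles in higher dimensions*, arXiv:2604.09441 (2026).
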